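\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\begin{center}
{\bf THE INFINITE-DIMENSIONAL LEBESGUE MEASURE\\ BUILT FROM BOXES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of Vershik's theorem on the measures $\cL^\theta$,
$\theta>0$: they exist, they are invariant and ergodic under the special
continual Cartan group, and they are determined by this invariance and their
degree of homogeneity. We obtain $\cL^\theta$ as the supremum of a family of
finite measures which the group permutes, so that the invariance is part of
the construction. The proof does not use the gamma process, the
Poisson--Dirichlet measures, or ergodic decomposition. The Laplace transform
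and the link with the gamma process follow from the invariance.
\end{abstract}

\tableofcontents

\section{Introduction}

To see that a positive diagonal matrix of determinant one preserves the
Lebesgue measure on $\mathbb R^n_+$, it is enough to look at boxes: the matrix
sends a box $\{y:y_i\le f_i\}$ to another box with the same product of sides.
Can one argue in this way when the index $i$ runs over a continuum? What should
a box be, and what is its volume?

The aim of this note is to answer these questions and thereby to simplify the
proof of the main theorem of Vershik \cite{V}. Let $X$ be a manifold with a
nonatomic probability measure $m$. The group $\cM_0$ of positive functions $a$
with $\int\ln a\,dm=0$ acts by multiplication on the cone of finite positive
measures on $X$. The theorem says that {\it for each $\theta>0$ this cone
carries, up to a factor, exactly one nonzero $\cM_0$-invariant measure that is
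finite on sets of bounded mass and homogeneous of degree $\theta$; this measure
$\cL^\theta$ is concentrated on the discrete measures and is ergodic}. Precise
statements are given in Theorems~\ref{exist}--\ref{erg}.

Our box with sides $f$ consists of the discrete measures whose atoms lie under
the graph of $f$. The role of the uniform distribution on it is played by the
Poisson process of intensity $\theta\,m(dx)\,dc/c$ under the graph, and its
volume is $\exp(\theta\int\ln f\,dm)$. These measures fit together because a
Poisson process misses a set of intensity $s$ with probability $e^{-s}$. The
group permutes them because $dc/c$ is the Haar measure of the half-line.

The measure $\cL^\theta$ goes back to the work of Gelfand, Graev and Vershik on
current groups \cite{GGV}. We know of two explicit constructions. The first
\cite{TVY,V} builds the gamma process, whose Laplace transform is found from
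Campbell's exponential formula and the L\'evy--Khintchine representation of the
gamma law, and multiplies its law by an exponential density. The second
\cite{V07}, also adopted in the recent preprint \cite{ESA}, starts from the
Poisson--Dirichlet measure and relies on its relation to the Dirichlet process.
In \cite{TVY,V} the invariance is then deduced from the Laplace transform. We
reverse this order, and none of the preliminary theory is needed. For a related
uniqueness statement involving diffeomorphisms, see \cite{DS}.

Several ideas used below are due to others. Arratia, Barbour and Tavar\'e
\cite{ABT,Arr} showed that the Poisson--Dirichlet law is a conditioned
scale-invariant Poisson process, and this suggests our choice of intensity.
Infinite measures of Poisson type, specified by characteristic functionals, are
the quasi-Poisson measures of Vershik and Graev \cite{VG}. Yamasaki \cite{Y}
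obtained translation-invariant measures on $\mathbb R^\infty$ as increasing
limits. The short uniqueness argument is Vershik's own \cite{V}; we only remove
its continuity and discreteness hypotheses. For ergodicity, \cite{V} offers a
sketch and an appeal to uniqueness; the latter would also require the ergodic
components to be homogeneous. We use instead a variance estimate of the kind
familiar from proofs of de Finetti's theorem. It reduces the question to a
factorization of the Laplace transform, a device used in \cite{TVY} for the
full group of multiplicators.

Section~2 contains the construction and the invariance. Section~3 derives the
Laplace transform, uniqueness, ergodicity, and the remaining properties listed
in \cite[Theorems 1 and 4]{V}. Besides basic measure theory, the proofs of the
three theorems use only the existence of a Poisson process.

\section{Boxes; construction of the measures $\cL^\theta$}

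\subsection{The cone and the groups}

Let $X$ be a second countable smooth manifold, possibly with boundary, let $m$
be a nonatomic Borel probability measure on $X$, and fix
$\theta>0$.\footnote{The measure of total mass $\theta$ in \cite{V} is our
$\theta m$.} A {\it test function} is a bounded smooth function on $X$.

Let $K$ be the cone of finite positive Borel measures on $X$ with the weak
topology, and let $l^1_+(X)$ be its Borel subset of discrete measures. Put
$$\langle f,\xi\rangle=\int_X f\,d\xi,\qquad |\xi|=\xi(X),\qquad
K_t=\{\xi\in K:|\xi|\le t\}.$$
The Borel $\sigma$-field of $K$ is generated by the maps $\xi\mapsto\xi(U)$
with $U$ open. Hence it is also generated by the maps $\langle h,\cdot\rangle$
with $h\ge0$ a test function. If $X$ is compact, then $K$ is the cone of
positive Schwartz distributions, and the sets $K_t$ are compact. A measure
$\mu$ on $K$ is {\it homogeneous of degree} $\theta$ if
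$\mu(tA)=t^\theta\mu(A)$ for all $t>0$ and all Borel sets $A$.

Let $\cM$ be the multiplicative group of Borel functions $a:X\to(0,\infty)$
with $\ln a\in L^1(m)$, and let $\cM_0$ be the kernel of the homomorphism
$$\phi(a)=\exp\int_X\ln a\,dm .$$
The multiplicator $M_a\xi=a\xi$ is defined on those $\xi\in K$ for which
$\langle a,\xi\rangle<\infty$. Let $\cM_0^\infty$ be the subgroup of all
$a\in\cM_0$ such that $a$ and $1/a$ are test functions. We prove invariance for
the large group $\cM_0$, and uniqueness and ergodicity for the small group
$\cM_0^\infty$. All three therefore hold for smooth, continuous, or measurable
multiplicators.

\subsection{Poisson points under a graph}

For every nonatomic $\sigma$-finite measure $\nu$ on a standard Borel space
there is a {\it Poisson process of intensity} $\nu$, unique in law
\cite[Chapter 2]{King}. This is a random countable set whose numbers of points
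in disjoint Borel sets $S_i$ are independent Poisson variables with means
$\nu(S_i)$. (To obtain it, cut the space into pieces of finite measure and
throw a Poisson number of independent points into each piece.)

Let $\Pi$ be the Poisson process on $X\times(0,\infty)$ of intensity
$$\nu(dx,dc)=\theta\,m(dx)\,\frac{dc}{c}.$$
For $f\le g$ in $\cM$, the strip between the two graphs has finite measure:
\begin{equation}\label{strip}
\nu\{(x,c):f(x)<c\le g(x)\}=\theta\ln\frac{\phi(g)}{\phi(f)} .
\end{equation}
For $f\in\cM$ and a Borel set $A\subset K$ put
$$\xi_f=\sum_{(x,c)\in\Pi,\ c\le f(x)}c\,\delta_x,\qquad
Q_f(A)=\phi(f)^\theta\,\mathbb P(\xi_f\in A).$$
Almost surely $\xi_f\in l^1_+(X)$. Indeed, the points with $c\le1$ have
expected total mass $\int_{c\le1}c\,d\nu=\theta$, and by (\ref{strip}) only
finitely many points lie between the graphs of $1$ and $\max(1,f)$.

\begin{lemma}\label{box}
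If $f\le g$ in $\cM$, then $Q_f\le Q_g$. If moreover $f$ is a constant $t$,
then the two measures agree on $K_t$.
\end{lemma}

\begin{proof}
Let $E$ be the event that $\Pi$ misses the strip (\ref{strip}). It is
independent of $\xi_f$, its probability is $(\phi(f)/\phi(g))^\theta$, and
$\xi_g=\xi_f$ on $E$. Hence
$$Q_g(A)\ge\phi(g)^\theta\,\mathbb P(E,\ \xi_g\in A)
=\phi(g)^\theta\,\mathbb P(E)\,\mathbb P(\xi_f\in A)=Q_f(A).$$
If $f=t$, then $|\xi_g|>t$ outside $E$, so equality holds for $A\subset K_t$.
\end{proof}

\subsection{Existence and invariance}

\begin{theorem}\label{exist}
There is a Borel measure $\cL^\theta$ on $K$ with the following properties.

{\rm1.} It is concentrated on $l^1_+(X)$, and
$\cL^\theta(K_t)=t^\theta/\Gamma(\theta+1)$ for $t>0$. In particular, it is
infinite, $\sigma$-finite, and finite on compact sets.

{\rm2.} For each $a\in\cM$ the map $M_a$ is defined almost everywhere, and
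\begin{equation}\label{inv}
\cL^\theta(M_a^{-1}A)=\phi(a)^{-\theta}\cL^\theta(A)
\end{equation}
for all Borel sets $A$. In particular, $\cL^\theta$ is $\cM_0$-invariant and
homogeneous of degree $\theta$.
\end{theorem}

\begin{proof}
Put
$$N(A)=\sup_{f\in\cM}Q_f(A).$$
By Lemma~\ref{box}, both $Q_f$ and $Q_g$ are dominated by $Q_{\max(f,g)}$, so
$N$ is finitely additive. It is continuous along increasing sequences of sets,
because two suprema commute. Thus $N$ is a measure. It is nonzero and
concentrated on $l^1_+(X)$, since each $Q_f$ is. The supremum may be restricted
to $f\ge t$, so Lemma~\ref{box} also gives $N(K_t)=Q_t(K_t)\le t^\theta$.

The bijection $(x,c)\mapsto(x,a(x)c)$ preserves $\nu$ and carries the region
under the graph of $f$ onto the region under the graph of $af$. Hence $a\xi_f$
has the same law as $\xi_{af}$. In particular it is almost surely finite, so
$M_a$ is defined $N$-almost everywhere. Moreover,
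$$Q_f(M_a^{-1}A)=\phi(a)^{-\theta}Q_{af}(A).$$
As $f$ runs over $\cM$, so does $af$, and taking suprema gives (\ref{inv}) for
$N$.

The case of constant $a$ shows that $N(K_t)=Ct^\theta$, where $C\le1$, and
$C>0$ because $N\ne0$. Set $\cL^\theta=N/(C\,\Gamma(\theta+1))$.
\end{proof}

\section{Consequences of the invariance}

\subsection{The Laplace transform}

For a Borel measure $\mu$ on $K$ write
$\Psi_\mu(f)=\int e^{-\langle f,\xi\rangle}d\mu(\xi)$. If $\mu$ is homogeneous
of degree $\theta$, then for every constant $s>0$
\begin{equation}\label{const}
\Psi_\mu(s)=\int_0^\infty\mu(K_{t/s})\,e^{-t}dt
=s^{-\theta}\,\Gamma(\theta+1)\,\mu(K_1).
\end{equation}
In particular, $\Psi_{\cL^\theta}(1)=1$. Since $\langle f,\xi\rangle=|M_f\xi|$,
formula (\ref{inv}) now gives
\begin{equation}\label{lap}
\Psi_{\cL^\theta}(f)=\phi(f)^{-\theta}
=\exp\Big(-\theta\int_X\ln f\,dm\Big),\qquad f\in\cM .
\end{equation}
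By the following standard fact, this identifies our measure with that of
\cite{V}.

\begin{lemma}\label{det}
A Borel measure $\mu$ on $K$ with $\Psi_\mu(1)<\infty$ is determined by the
numbers $\Psi_\mu(1+h)$, where $h\ge0$ is a test function.
\end{lemma}

\begin{proof}
These numbers are the integrals of the functions $e^{-\langle h,\xi\rangle}$
against the finite measure $e^{-|\xi|}\mu$. The functions are bounded, include
$1$, are closed under multiplication, and generate the Borel $\sigma$-field.
By the monotone class theorem their integrals determine $e^{-|\xi|}\mu$, and
hence $\mu$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{uniq}
Let $\mu$ be an $\cM_0^\infty$-invariant Borel measure on $K$, homogeneous of
degree $\theta$, with $\mu(K_1)<\infty$. Then $\mu$ is a constant multiple of
$\cL^\theta$, namely $\mu=\Psi_\mu(1)\,\cL^\theta$.
\end{theorem}

\begin{proof}
By (\ref{const}), $\Psi_\mu(1)<\infty$. Let $f=1+h$ with $h\ge0$ a test
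function. Then $f/\phi(f)\in\cM_0^\infty$, so the invariance and (\ref{const})
give
$$\Psi_\mu(f)=\Psi_\mu(\phi(f))=\phi(f)^{-\theta}\,\Psi_\mu(1).$$
Compare with (\ref{lap}) and apply Lemma~\ref{det}.
\end{proof}

\noindent{\bf Remark.} The hypothesis $\mu(K_1)<\infty$ holds if the Laplace
transform is finite, as assumed in \cite[Theorem 5]{V}. For compact $X$ it also
holds if $\mu$ is finite on compact sets of positive distributions, as assumed
in the introduction of \cite{V}. So both forms of the uniqueness theorem are
covered.

\subsection{Ergodicity}

\begin{theorem}\label{erg}
Let $A\subset K$ be a Borel set with $\cL^\theta(A\,\triangle\,M_a^{-1}A)=0$
for every $a\in\cM_0^\infty$. Then $A$ or its complement is $\cL^\theta$-null.
\end{theorem}

\begin{proof}
Let $\mu$ be the restriction of $\cL^\theta$ to $A$; it is
$\cM_0^\infty$-invariant. Let $\Lambda$ be the probability measure
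$e^{-|\xi|}\cL^\theta$. Fix a test function $h\ge0$ and put
$p=\phi(1+h)^{-\theta}$.

Since $m$ is nonatomic, its support is infinite. So there are test functions
$b_1,b_2,\ldots\ge0$ with disjoint supports and $\int b_i\,dm>0$. As $s$ runs
over $[0,\infty)$, the number $\phi(1+sb_i)$ increases continuously from $1$ to
$\infty$. Choose $h_i=s_ib_i$ with $\phi(1+h_i)=\phi(1+h)$, and put
$Y_i(\xi)=e^{-\langle h_i,\xi\rangle}$. Since
$(1+h_i)/(1+h)\in\cM_0^\infty$,
\begin{equation}\label{same}
\Psi_\mu(1+h)=\Psi_\mu(1+h_i)=\int_AY_i\,d\Lambda\qquad\text{for all }i.
\end{equation}

For $i\ne j$ we have $1+h_i+h_j=(1+h_i)(1+h_j)$, so (\ref{lap}) gives
$$\int Y_i\,d\Lambda=p,\qquad\int Y_iY_j\,d\Lambda=p^2 .$$
As $0\le Y_i\le1$, the average $(Y_1+\dots+Y_n)/n$ has mean $p$ and variance at
most $1/n$ under $\Lambda$. Averaging (\ref{same}) over $i\le n$ and letting
$n\to\infty$, we get
$$\Psi_\mu(1+h)=\Lambda(A)\,p=\Lambda(A)\,\Psi_{\cL^\theta}(1+h).$$
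By Lemma~\ref{det}, $\mu=\Lambda(A)\,\cL^\theta$. If $\Lambda(A)=0$, then $A$
is null. Otherwise $K\setminus A$ is null, because $\mu(K\setminus A)=0$.
\end{proof}

\subsection{The gamma and Dirichlet processes}

The proof of the main theorem is complete. We now recover the descriptions of
$\cL^\theta$ from which \cite{V} starts. Let $L_\theta$ be the measure
$t^{\theta-1}dt/\Gamma(\theta)$ on $(0,\infty)$.

\begin{corollary}
{\rm1.} Let $E_1,\dots,E_n$ be a Borel partition of $X$ with
$\theta_i=\theta m(E_i)>0$. The image of $\cL^\theta$ under
$\xi\mapsto(\xi(E_1),\dots,\xi(E_n))$ is
$L_{\theta_1}\times\dots\times L_{\theta_n}$. The measure $\cL^\theta$ has
density $e^{|\xi|}$ with respect to the law of the gamma process.

{\rm2.} In the coordinates $(\xi/|\xi|,|\xi|)$ we have
$\cL^\theta=D^\theta\times L_\theta$, where $D^\theta$ is the law of the
Dirichlet process, that is, of the normalized gamma process.

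{\rm3.} $\cL^\theta*\cL^{\theta'}=\cL^{\theta+\theta'}$ for all
$\theta,\theta'>0$.

{\rm4.} $\cL^\theta$ is invariant under $\xi\mapsto T_*\xi$ for every
$m$-preserving Borel map $T:X\to X$.
\end{corollary}

\begin{proof}
1. By (\ref{lap}), the vector $(\xi(E_i))$ has Laplace transform
$\prod_i(1+s_i)^{-\theta_i}$ under $\Lambda=e^{-|\xi|}\cL^\theta$. So its
coordinates are independent, with the gamma laws $e^{-t}L_{\theta_i}(dt)$. This
is the definition of the gamma process. Multiplying by
$e^{|\xi|}=\prod_ie^{\xi(E_i)}$ gives the first assertion.

2. Let $S$ be a Borel set of probability measures. By homogeneity,
$$\cL^\theta\{\xi:\ \xi/|\xi|\in S,\ 0<|\xi|\le t\}
=D(S)\,t^\theta/\Gamma(\theta+1),$$
where $D$ is a probability measure independent of $t$. Thus
$\cL^\theta=D\times L_\theta$. Multiplying by $e^{-|\xi|}$ shows that $D$ is
the law of $\xi/|\xi|$ under $\Lambda$.

3, 4. Laplace transforms multiply under convolution, and
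$\phi(f\circ T)=\phi(f)$. Apply (\ref{lap}) and Lemma~\ref{det}.
\end{proof}

\medskip\noindent{\bf Concluding remarks.}

\smallskip
{\bf1.} The manifold structure served only to specify the test functions. The
same proofs work on any standard Borel space with a nonatomic probability
measure, with bounded Borel functions as test functions.

\smallskip
{\bf2.} The paper \cite{V} also discusses the Poisson--Dirichlet description of
the atoms, which it takes from Kingman's work, and the failure of approximation
by measures on finite-dimensional orbits. These results are separate from the
theorem proved here; we have neither used nor reproved them.

\begin{thebibliography}{99}

\bibitem{Arr} R.~Arratia, On the central role of scale invariant Poisson
processes on $(0,\infty)$, 1998; arXiv:1611.05572.

\bibitem{ABT} R.~Arratia, A.~D.~Barbour, and S.~Tavar\'e, The
Poisson--Dirichlet distribution and the scale-invariant Poisson process,
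{\it Combin. Probab. Comput.} {\bf 8} (1999), 407--416.

\bibitem{DS} L.~Dello Schiavo and G.~E.~Sodini, The Hellinger--Kantorovich
metric measure geometry on spaces of measures, arXiv:2503.07802.

\bibitem{GGV} I.~M.~Gelfand, M.~I.~Graev, and A.~M.~Vershik, Models of
representations of current groups, in {\it Representations of Lie Groups and
Lie Algebras}, Akad\'emiai Kiad\'o, Budapest, 1985, 121--179.

\bibitem{King} J.~F.~C.~Kingman, {\it Poisson Processes}, Oxford University
Press, 1993.

\bibitem{TVY} N.~Tsilevich, A.~Vershik, and M.~Yor, An infinite-dimensional
analogue of the Lebesgue measure and distinguished properties of the gamma
process, {\it J. Funct. Anal.} {\bf 185} (2001), 274--296; see also
arXiv:math/0005287.

\bibitem{V07} A.~M.~Vershik, Does there exist the Lebesgue measure in the
infinite-dimensional space?, arXiv:math-ph/0703033.

\bibitem{V} A.~M.~Vershik, Invariant measures for the continual Cartan
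subgroup, arXiv:0806.2215.

\bibitem{VG} A.~M.~Vershik and M.~I.~Graev, Poisson model of the Fock space and
representations of current groups, {\it Algebra i Analiz} {\bf 23} (2011),
no.~3; see also Section~7.1.1 of arXiv:1712.04497.

\bibitem{Y} Y.~Yamasaki, Translationally invariant measure on the infinite
dimensional vector space, {\it Publ. Res. Inst. Math. Sci.} {\bf 16} (1980),
693--720.

\bibitem{ESA} {\it Essential self-adjointness for the generators of the Vershik
and Gamma diffusions}, preprint, 2026; arXiv:2612.13250.

\end{thebibliography}

\end{document}
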